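\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\bF{\mathbb{F}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\PP{\mathcal{P}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Subexponential navigation]{Subexponential navigation of $\SL(d,\bF_p)$ for generating sets containing a transvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and let $S$ be a generating pair of $\SL(2,\bF_p)$ containing a unipotent matrix.
We prove that every element of the group can be written out as a word in $S$ in expected time
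$\exp\big(O((\log p)^{2/3}(\log\log p)^{1/3})\big)$.
This covers the generators in Lubotzky's 1--2--3 problem, for which, to our knowledge, all earlier algorithms take time exponential in $\log p$.
No unproved hypothesis is used.
The main observation is that the $(2,1)$--entry of an iterated conjugate of a unipotent matrix is a monomial in the exponents, so that prescribing this entry is an integer program in few variables.
For almost all primes we lower the exponent $2/3$ to $1/2$, which is optimal for the construction.
The same results hold in $\SL(d,\bF_p)$ when one of the generators is a transvection.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $p$ be a prime, and consider the group
\[
G:=\SL(2,\bF_p)=\langle T,U\rangle,
\]
where
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{ and }\quad
U=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
A \emph{word} in a generating set $S$ is a finite string of letters from $S\cup S^{-1}$. Powers are spelled out, so that $T^x$ has length $|x|$.
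The \emph{navigation problem} asks for a word in $S$ representing a given element, that is, for a path between two given vertices of the Cayley graph.

For $S=\{T,U\}$, Selberg's eigenvalue bound shows that words of length $O(\log p)$ always exist, and Lubotzky~\cite{Lubotzky1994} asked for an efficient way of finding them.
Larsen~\cite{Larsen2003} found words of length $O(\log p\log\log p)$ in randomized polynomial time, by lifting to $\SL(2,\bZ)$ and running the Euclidean algorithm. Such lifts had been used by Tillich and Z\'emor~\cite{TZ1994} to attack a hash function. For elementary matrices in higher rank, see~\cite{KR2007}.

The lifting method depends on the generators coming from a subgroup of finite index in $\SL(2,\bZ)$. Among the sets
\[
S_t:=\{T^t,U^t\},
\]
this holds for $t=1,2$ and fails for all $t\ge3$. Lubotzky's \emph{1--2--3 problem}~\cite{Lubotzky1995} asked whether $S_3$ nevertheless gives expanders.
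Bourgain and Gamburd~\cite{BG2008}, building on Helfgott~\cite{Helfgott2008}, proved that it does. Hence short words in $S_3$ exist, but the proof does not find them.
The apparent difficulty of navigation is the basis of Cayley hash functions~\cite{PQ2013}, including those built on $S_t$~\cite{BSV2017,McKemmie2026}.
As far as we know, every earlier algorithm for $S_3$ takes time at least a fixed power of $p$; the standard one is a birthday search of about $\sqrt p$ steps, as in~\cite{MT2016}. Heuristic subexponential algorithms are known in characteristic two~\cite{FPPR2011}.

We show that exponential time is not needed. Let us write
\[
L_p(\alpha):=\exp\left((\log p)^\alpha(\log\log p)^{1-\alpha}\right).
\]
A \emph{transvection} is a matrix $\tau\in\SL(d,\bF_p)$ such that $\tau-1$ has rank one. For $d=2$, these are the nontrivial unipotent matrices.

\begin{thm}\label{t:main}
For each $d\ge2$ there is a randomized algorithm which, given a prime $p$, a generating set $S$ of $\SL(d,\bF_p)$ containing a transvection, and an element $g\in\SL(d,\bF_p)$, outputs a word in $S$ representing $g$ in expected time
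\[
\big(|S|\,L_p(2/3)\big)^{O(1)}.
\]
\end{thm}

The output is always correct, and the running time includes printing the word letter by letter. Implied constants depend only on $d$.

\begin{cor}\label{c:123}
The navigation problem for $S_t$ can be solved in expected time $L_p(2/3)^{O(1)}=p^{o(1)}$, uniformly in $t\not\equiv0\pmod p$.
\end{cor}

For most primes we obtain a better exponent.

\begin{thm}\label{t:most}
For all but $O\big(X\exp(-\sqrt{\log X})\big)$ primes $p\le X$, one can replace $L_p(2/3)$ by $L_p(1/2)$ in Theorem~\ref{t:main}. The exceptional set does not depend on $S$ or $g$.
\end{thm}

\begin{rem}
We do not obtain a polynomial time algorithm, and that problem remains open. Our words are of subexponential length, and so are far from shortest. They also use inverses of the generators. In particular, they do not give collisions for the hash functions in~\cite{BSV2017}, which admit only positive words.
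\end{rem}

Let us describe the proof when $d=2$ and $T\in S$. Denote by $c(g)$ the $(2,1)$--entry of a matrix $g$.
It is enough to find one word $g$ with $c(g)=1$, since then a simultaneous conjugate of the pair $(T,U)$ is available and Larsen's algorithm applies.
The substitution $g\mapsto gT^{-x}g^{-1}$ changes $c$ to $xc^2$. After $k$ substitutions, the equation to be solved is
\begin{equation}\tag{M}\label{eq:M}
c(g)^{2^k}\,x_0\,x_1^2\,x_2^4\cdots x_{k-1}^{2^{k-1}}\equiv1\pmod p.
\end{equation}
If $x_j\le2^k$ for all $j$, then the word has length roughly $4^k$, while there are $2^{k^2}$ choices of the $x_j$. This leaves room for a solution once $k$ is a little larger than $\sqrt{\log_2 p}$.

The second step is to find a solution. We take each $x_j$ to be a product of primes from a short list. Discrete logarithms then turn~\eqref{eq:M} into an integer program with one variable for each prime on the list. This program is solvable for sufficiently many starting words $g$, because a congruence between two short products of small primes is an equality of integers.

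The substitution above is classical. It is the iteration in Shimizu's lemma~\cite{Shimizu1963}, and it is the matrix form of the folding lemma for continued fractions~\cite{MF1973}. Niederreiter~\cite{Niederreiter1986} and Shulga~\cite{Shulga2024} iterated the latter to obtain small partial quotients for denominators composed of small primes.
Lattices of multiplicative relations among small primes appear in Regev's factoring algorithm~\cite{Regev2025}, and Pilatte~\cite{Pilatte2024} analyzed such lattices unconditionally by choosing the primes at random. Our contribution is to join these two devices in the navigation problem.

\section{Preliminaries}\label{s:prelim}
This section records the matrix identities and the known algorithms that we use. We always assume that $p$ is sufficiently large in terms of $d$, as the remaining cases can be handled by exhaustive search.

\subsection{Folding}
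Let $S$ be a generating set of $G$ containing a transvection. Conjugating $S$ and the target by an element of $\GL(2,\bF_p)$, we may assume that $T\in S$.
For $x\in\bZ$ and for $g\in G$ with first column $(a,c)^t$, we put
\begin{equation}\label{eq:fold}
F_x(g):=gT^{-x}g^{-1}=\begin{pmatrix}1+xac&-xa^2\\xc^2&1-xac\end{pmatrix}.
\end{equation}

\begin{defn}
The \emph{folding} of $g$ of \emph{depth} $k$ with \emph{digits} $x_0,\ldots,x_{k-1}\in\bZ$ is the element
$F_{x_0}\circ F_{x_1}\circ\cdots\circ F_{x_{k-1}}(g)$.
\end{defn}

\begin{lem}\label{l:fold}
Suppose $g$ is given by a word of length $\ell$, and let $g'$ be its folding with digits $x_0,\ldots,x_{k-1}$ of absolute value at most $H$. Then $g'$ is given by a word of length at most $2^k(\ell+H)$, and
\[
c(g')=c(g)^{2^k}\prod_{j=0}^{k-1}x_j^{2^j}.
\]
\end{lem}
\begin{proof}
One application of $F_x$ replaces $c$ by $xc^2$. It replaces $\ell$ by $2\ell+|x|$, and hence at most doubles $\ell+H$. Both assertions follow by induction.
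\end{proof}

\begin{lem}\label{l:one}
If $g\in G$ has first column $(a,1)^t$, then conjugation by $T^a$ sends the pair $(T,U)$ to the pair $(T,F_1(g))$.
\end{lem}
\begin{proof}
The first column of $T^{-a}g$ is $(0,1)^t$. By~\eqref{eq:fold}, we have $T^{-a}F_1(g)T^a=F_1(T^{-a}g)=U$.
\end{proof}

\begin{exmp}
The set $S_3$ is conjugate to $\{T,U^9\}$. Let $p=1009$, and fold the letter $U^9$ with the digits $x_0=-5$ and $x_1=11$. We obtain a word of length $31$ whose $(2,1)$--entry is
\[
-5\cdot11^2\cdot9^4=1-1009\cdot3934\equiv1\pmod p.
\]
\end{exmp}

\subsection{Algorithmic tools}
We use the following results as black boxes. All of them are unconditional.

\begin{thm}\label{t:tools}
The following hold.
\begin{enumerate}[(1)]
\item\label{p:larsen} \emph{(Larsen~\cite{Larsen2003})} Given an element of $G$, one can find a word in $\{T,U\}$ of length $O(\log p\log\log p)$ representing it, in expected time $(\log p)^{O(1)}$.
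\item\label{p:dlog} \emph{(Pomerance~\cite{Pomerance1987})} One can factor $p-1$, and compute the discrete logarithm of a given element of $\bF_p^\times$ to a given primitive root, in expected time $L_p(1/2)^{O(1)}$.
\item\label{p:kannan} \emph{(Kannan~\cite{Kannan1987})} Given a system of integral linear inequalities in $r$ variables, of bit length $b$, one can find an integer solution or decide that there is none in time $r^{O(r)}b^{O(1)}$.
\item\label{p:diam} \emph{(\cite{Helfgott2008,BGT2011,PS2016})} For fixed $d$, every connected Cayley graph of $\SL(d,\bF_p)$ has diameter at most $(\log p)^{O(1)}$.
\end{enumerate}
\end{thm}

Once $p-1$ is factored, a primitive root is found by testing random residues, in expected polynomial time.

\begin{lem}\label{l:sample}
Let $S$ generate $K=\SL(d,\bF_p)$. In expected time $(|S|\log p)^{O(1)}$, one can produce a random word of length $|S|(\log p)^{O(1)}$ that represents each element of $K$ with probability between $(1-1/p)/|K|$ and $(1+1/p)/|K|$.
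\end{lem}
\begin{proof}
Consider the walk that rests with probability $1/2$, and otherwise multiplies by $s^{\pm1}$, where $s\in S$ and the sign are uniform. It is symmetric and has nonnegative eigenvalues. If $D$ is the diameter of the Cayley graph, then the second eigenvalue is at most $\beta:=1-1/(4|S|D^2)$ by the comparison bound in~\cite{DSC1993}. After $n$ steps, each probability differs from $1/|K|$ by at most $\beta^n$. So $n=O(|S|D^2\log p)$ steps suffice, and we apply Theorem~\ref{t:tools}~(\ref{p:diam}).
\end{proof}

\section{Bounds on the running time}\label{s:bounds}
We will deduce Theorems~\ref{t:main} and~\ref{t:most} from a single statement, in which the digits are read off from the following data.

\begin{defn}
A \emph{box} of \emph{rank} $r$ and \emph{depth} $k$ consists of an integer $m\ge1$, integers $a_1,\ldots,a_r\in[1,p-1]$, and integers $o_1,\ldots,o_r\in[0,k-m]$. Its \emph{values} are the residues
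\[
\prod_{i=1}^r a_i^{2^{o_i}e_i}\in\bF_p^\times,\qquad 0\le e_i<2^m,
\]
and its \emph{volume} $V$ is the number of distinct values. Its \emph{height} is the integer
\[
B:=\max_{0\le j<k}\ \prod_{i\,:\,o_i\le j<o_i+m}a_i.
\]
\end{defn}

\begin{thm}\label{t:trial}
There is a randomized procedure which, given a generating set $S\ni T$ of $G$ and a box as above, halts in expected time
\[
\big(|S|\,2^k\,B\,r^r\,L_p(1/2)\big)^{O(1)}.
\]
With probability at least $V/(2^{k+1}p)$, it returns a word in $S$ of length at most $2^k\big(|S|(\log p)^{O(1)}+B^2\big)$ whose $(2,1)$--entry is $1$. Otherwise it reports failure.
\end{thm}

We prove this in the first subsection. In the second we construct boxes of small height and nearly full volume, and in the third we pass to higher rank.

\subsection{Solving for the digits}
\begin{proof}[Proof of Theorem~\ref{t:trial}]
Fix a primitive root, and compute the discrete logarithm $\alpha_i\in[1,p-1]$ of each $a_i$.
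Let $(a_0,\alpha_0)$ be a copy of a pair $(a_i,\alpha_i)$ for which the $2$--adic valuation of $\alpha_i$ is least, and put $o_0:=0$.

Draw a word $g$ by Lemma~\ref{l:sample}, and report failure if $c(g)=0$. Otherwise, compute the discrete logarithm $\gamma$ of $c(g)$, and apply Kannan's algorithm to the system
\begin{equation}\label{eq:IP}
\begin{cases}
2^k\gamma+\sum_{i=0}^r2^{o_i}\alpha_ie_i=(p-1)z,\\
0\le e_0<2^k,\qquad 0\le e_i<2^m\quad(1\le i\le r),
\end{cases}
\end{equation}
in the $r+2$ integer unknowns $e_0,\ldots,e_r,z$. Report failure if there is no solution.

Suppose a solution is found. Each $2^{o_i}e_i$ is less than $2^k$, and so has a binary expansion $\sum_{j<k}\epsilon_{ij}2^j$. Define
\[
x_j:=\prod_{i=0}^r a_i^{\epsilon_{ij}}\qquad(0\le j<k),
\]
and return the folding $g'$ of $g$ with these digits. For $i\ge1$, the bit $\epsilon_{ij}$ vanishes unless $o_i\le j<o_i+m$. Hence $x_j\le a_0B\le B^2$. Lemma~\ref{l:fold} gives the required bound on the length, and together with~\eqref{eq:IP} it gives
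\[
c(g')=c(g)^{2^k}\prod_{i=0}^r a_i^{2^{o_i}e_i}=1.
\]
The running time follows from Theorem~\ref{t:tools}.

It remains to estimate the probability of success. Let $Q\le\bF_p^\times$ be the subgroup of $2^k$--th powers. Let $A$ be the set of residues $a_0^{e_0}y$, where $0\le e_0<2^k$ and $y$ is a value of the box. The procedure succeeds exactly when $c(g)\ne0$ and $c(g)^{-2^k}\in A$.

The quotient $\bF_p^\times/Q$ is cyclic of order dividing $2^k$. By the choice of $a_0$, the image of every $a_i$ in this quotient is a power of the image of $a_0$. So for each value $y$ there is an $e_0\in[0,2^k)$ such that $a_0^{e_0}y\in Q$. A given residue arises in this way from at most $2^k$ values $y$, whence
\[
|A\cap Q|\ge V/2^k.
\]
Every element of $A\cap Q$ has the form $c^{-2^k}$. Therefore at least $V/2^k$ nonzero residues $c$ lead to success. Each is the $(2,1)$--entry of exactly $p^2$ of the $p^3-p$ elements of $G$, and so occurs as $c(g)$ with probability at least $1/(2p)$.
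\end{proof}

\subsection{Random boxes}
Let $m\ge1$ satisfy $2^m<p$. \emph{In this subsection, $\PP$ denotes the set of primes up to $2^m$, and}
\[
v:=\left\lfloor\frac{\log_2p}{m}\right\rfloor,\qquad w:=\left\lceil\sqrt{3v}\,\right\rceil,\qquad r:=w^2,\qquad k:=mw.
\]
Note that $p/2^m<2^{mv}<p$. By Chebyshev's estimate, $|\PP|\ge2^m/(2m)$.
For a character $\chi$ of $\bF_p^\times$, we put
\[
M(\chi):=\frac1{|\PP|}\sum_{a\in\PP}\chi(a).
\]
We have no unconditional bound for an individual $M(\chi)$, since $2^m$ will be much smaller than any power of $p$. The following average is enough.

\begin{lem}\label{l:moment}
For every nonzero integer $n$, we have
\[
\frac1{p-1}\sum_\chi|M(\chi^n)|^{2v}\le|n|\,(2mv)^v\,2^{-mv}.
\]
\end{lem}
\begin{proof}
The character group is cyclic, so the map $\chi\mapsto\chi^n$ is at most $|n|$--to--one. We may thus assume that $n=1$. By orthogonality, the left side is then the probability that
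\[
b_1\cdots b_v\equiv b_1'\cdots b_v'\pmod p
\]
for independent uniform elements $b_i,b_i'$ of $\PP$. Both products are at most $2^{mv}<p$, so the congruence forces them to be equal. It follows that the $b_i'$ are a permutation of the $b_i$, which has probability at most $v!/|\PP|^v$.
\end{proof}

We define the \emph{random box} by choosing $a_1,\ldots,a_r$ independently and uniformly from $\PP$, and setting
\[
o_i:=m\lfloor(i-1)/w\rfloor.
\]
This box has depth $k$. Each $j\in[0,k)$ lies in exactly $w$ of the intervals $[o_i,o_i+m)$, and so the height is at most $2^{mw}=2^k$.

\begin{lem}\label{l:volume}
With probability at least $1/2$, the random box has volume
\[
V\ge\frac{p}{2^{k+m+2}\,(8mv)^v}.
\]
\end{lem}
\begin{proof}
For a fixed box, let $\kappa$ be the probability that two independent uniform exponent vectors $e,e'\in[0,2^m)^r$ give the same value. The Cauchy--Schwarz inequality implies $V\ge1/\kappa$. We bound the expectation of $\kappa$ over the choice of the box, by first fixing $e$ and $e'$.

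Put $n_i:=2^{o_i}(e_i-e_i')$, so that $|n_i|<2^k$. The probability over the $a_i$ that $\prod_ia_i^{n_i}=1$ in $\bF_p$ is
\[
\frac1{p-1}\sum_\chi\prod_{i=1}^rM(\chi^{n_i}).
\]
Suppose at least $2v$ of the $n_i$ are nonzero. We keep $2v$ of the corresponding factors, and bound all the others by $1$ in absolute value. By H\"older's inequality and Lemma~\ref{l:moment}, the expression above is at most $2^k(2mv)^v2^{-mv}$.

If fewer than $2v$ of the $n_i$ are nonzero, then $e_i=e_i'$ for at least $v$ of the first $3v$ indices. The proportion of such pairs $(e,e')$ is at most $\binom{3v}{v}2^{-mv}\le8^v2^{-mv}$. Hence the expectation of $\kappa$ is at most
\[
\big(2^k(2mv)^v+8^v\big)2^{-mv}\le2^{k+m+1}(8mv)^v/p.
\]
Markov's inequality now gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $d=2$]
We may assume that $T\in S$. Write $Z:=\log L_p(2/3)$, and take
\[
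m:=\left\lceil(\log p)^{1/3}(\log\log p)^{2/3}\right\rceil.
\]
Then $v$ and $r$ are both $O\big((\log p/\log\log p)^{2/3}\big)$, and we have
\[
k=O\big(\sqrt{m\log p}\,\big)=O(Z),\qquad v\log(8mv)=O(Z),\qquad r\log r=O(Z).
\]
Let a \emph{trial} consist of drawing a random box and running the procedure of Theorem~\ref{t:trial}. Since $B\le2^k$, a trial takes expected time $(|S|e^Z)^{O(1)}$. By Lemma~\ref{l:volume}, it succeeds with probability at least $e^{-O(Z)}$. So by repeating independent trials, we find a word $g'$ with $c(g')=1$ in expected time $(|S|e^Z)^{O(1)}$. Its length is at most $|S|e^{O(Z)}$.

Let $(a,1)^t$ be the first column of $g'$, and let $g$ be the target. Using Larsen's algorithm, we write $T^{-a}gT^a$ as a word $W(T,U)$. Lemma~\ref{l:one} shows that
\[
g=W\big(T,F_1(g')\big),
\]
and we print the right side as a word in $S$.
\end{proof}

\subsection{Higher rank}
Let $d\ge3$. For a vector $u\in\bF_p^d$ and a linear form $\phi$ with $\phi(u)=0$, we write
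\[
\tau(u,\phi)\colon z\mapsto z+\phi(z)u.
\]
These maps satisfy
\begin{equation}\label{eq:trans}
\tau(u,\phi)\,\tau(u,\psi)=\tau(u,\phi+\psi),\qquad
h\,\tau(u,\phi)\,h^{-1}=\tau(hu,\phi h^{-1}).
\end{equation}
We call $(u,\phi)$ an \emph{incident pair} if $u\ne0$, $\phi\ne0$ and $\phi(u)=0$. Every transvection comes from an incident pair, and $\SL(d,\bF_p)$ acts transitively on such pairs.

\begin{lem}\label{l:rank}
Let $S$ generate $\SL(d,\bF_p)$ and contain a transvection. The navigation problem for $S$ reduces to an expected number $O(1)$ of navigation problems in $G$, each for a pair of unipotent generators. The reduction takes expected time polynomial in $|S|$, $\log p$ and the lengths of the words returned to it.
\end{lem}
\begin{proof}
Let $\tau(u,\phi)\in S$ be a transvection. Conjugating it by a word from Lemma~\ref{l:sample}, we obtain a random incident pair together with a short word for its transvection. We refer to this as \emph{sampling} a pair. In each attempt we sample $O(1)$ pairs, so we may treat them as uniform at a cost of $O(1/p)$ in probability. Every condition below can be checked by linear algebra, and we restart if one fails.

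\begin{claim}\label{cl:powers}
With one call to navigation in $G$, we can write any given power of $\tau(u,\phi)$, or of a sampled conjugate, as a word in $S$.
\end{claim}
Sample a pair $(u',\phi')$. With probability $1-O(1/p)$, both $\phi(u')$ and $\phi'(u)$ are nonzero. In that case
\[
\bF_p^d=\langle u,u'\rangle\oplus(\ker\phi\cap\ker\phi').
\]
The transvections $\tau(u,\phi)$ and $\tau(u',\phi')$ act trivially on the second summand. On the first they act as $T^{\phi(u')}$ and $U^{\phi'(u)}$, which generate $G$. Navigating in this copy of $G$, and then conjugating if necessary, we obtain the claim.

\begin{claim}\label{cl:center}
Given a nonzero vector $y$, with $O(1)$ calls we can write any given $\tau(y,\psi)$ as a word in $S$.
\end{claim}
Sample pairs $(u_i,\phi_i)$ for $0\le i\le d$. With probability $1-O(1/p)$, the vectors $u_1,\ldots,u_d$ form a basis in which all the coordinates of $u_0$ and $y$ are nonzero. Let $y_i$ be the vector whose first $i$ coordinates are those of $y$, and whose remaining coordinates are those of $u_0$. Thus $y_0=u_0$ and $y_d=y$.

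The vector $y_{i-1}$ is not a multiple of $u_i$, and it does not depend on $\phi_i$. So $\phi_i(y_{i-1})\ne0$ with probability $1-O(1/p)$, and then some power of $\tau(u_i,\phi_i)$ sends $y_{i-1}$ to $y_i$. By Claim~\ref{cl:powers}, we get a word $h$ with $hu_0=y$. Hence we can write any power of $\tau(y,\phi_0h^{-1})$.

The matrix $h$ does not depend on $\phi_0$. Therefore $\phi_0h^{-1}$ is uniform among the nonzero forms vanishing at $y$. After $d-1$ independent repetitions, we have a basis of the space of such forms with probability $1-O(1/p)$. The claim now follows from~\eqref{eq:trans}.

Finally, Gaussian elimination writes the target as a product of $O(d^2)$ elementary matrices, and Claim~\ref{cl:center} applies to each of them.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{t:main}]
Combine the case $d=2$ with Lemma~\ref{l:rank}.
\end{proof}

\section{The exponent one half}\label{s:half}
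In a random box, each factor $a_i$ of a digit has about $m$ bits but carries only one bit of information. It is more economical to use the smallest primes. We cannot prove that the resulting box is large for every $p$. For almost every $p$, this follows from a counting argument of the kind used by Matthews~\cite{Matthews1982}.

\begin{lem}\label{l:most}
Let $n$ be a sufficiently large integer, and put
\[
k:=\left\lceil\sqrt{n\log n}\,\right\rceil,\qquad r:=\lfloor n/(k+1)\rfloor-3.
\]
Let $a_1,\ldots,a_r$ be the first $r$ primes. Then for all but at most $2^{n-2k}$ primes $p\in[2^n,2^{n+1})$, the $2^{kr}$ products $\prod_ia_i^{e_i}$ with $0\le e_i<2^k$ are distinct modulo $p$.
\end{lem}
\begin{proof}
Put $B:=a_1\cdots a_r$. We have $\log_2B=O(r\log r)=O(k)$, and so $\log_2B\le n$.
If two of the products are congruent, then $p$ divides
\[
R_f:=\prod_{f_i>0}a_i^{f_i}-\prod_{f_i<0}a_i^{-f_i}
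\]
for some nonzero integer vector $f\in(-2^k,2^k)^r$. There are at most $2^{(k+1)r}\le2^{n-3k}$ such vectors.
Each $R_f$ is nonzero by unique factorization, and $|R_f|\le B^{2^k}$. So $R_f$ has at most $2^k$ prime factors of size at least $2^n$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:most}]
Summing $2^{n-2k}$ over $n\le\log_2X$, we see that Lemma~\ref{l:most} excludes $O\big(X\exp(-\sqrt{\log X})\big)$ primes up to $X$.
For each remaining prime, we use the box formed by the $a_i$ of that lemma, with $m=k$ and all $o_i=0$. It satisfies
\[
B=2^{O(k)},\qquad r^r=2^{O(k)},\qquad V=2^{kr}\ge2^{n-4(k+1)-r}\ge2^{-O(k)}p.
\]
Since $2^k=L_p(1/2)^{O(1)}$, repeating the procedure of Theorem~\ref{t:trial} yields a word with $(2,1)$--entry $1$ in expected time $(|S|L_p(1/2))^{O(1)}$. We finish as before, using Lemma~\ref{l:one}, Larsen's algorithm and Lemma~\ref{l:rank}.
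\end{proof}

We end by noting that folding a random element cannot give an exponent below $1/2$, however the digits are found.

\begin{prop}\label{p:optimal}
Let $H\ge2$, and let $g\in G$ be uniformly random. The probability that $c(g')=1$ for some folding $g'$ of $g$, with depth at most $\log_2H$ and with digits in $[-H,H]$, is at most
\[
\exp\big(O((\log H)^2)\big)/p.
\]
\end{prop}
\begin{proof}
There are at most $(1+\log_2H)(2H+1)^{\log_2H}$ strings of digits. For each string of length $k$, the equation~\eqref{eq:M} allows at most $2^k\le H$ values of $c(g)$, all nonzero. Each of these has probability $p/(p^2-1)$.
\end{proof}

Thus a search that draws at most $H$ random elements, considers only such foldings, and succeeds with probability $1/2$ must have $\log H\gg\sqrt{\log p}$. This limits the present construction; it is not a lower bound for the navigation problem.

\end{document}
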